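\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Polynomial and subexponential bounds for negative curves of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

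\begin{abstract}
Let $\tau(X)$ be the number of irreducible curves of negative self-intersection and geometric genus below $b_1(X)/4$ on a smooth projective surface $X$. Chinburg and Stover bounded $\tau(X)$ by an exponential function of the Picard number $\rho$, and asked whether exponential growth occurs. We show that it does not. In characteristic zero, $\tau(X)=O(\rho^3)$. In any characteristic, $\log\tau(X)=O(\rho^{1/3}\log\rho)$, and $\tau(X)$ is polynomially bounded when $b_1(X)$ is bounded. In each positive characteristic we construct surfaces for which $\tau(X)$ is at least a constant times $\rho^{5/4}$, so no linear bound holds there. The upper bounds come from a quadratic form on the N\'eron--Severi space, defined using the Albanese variety, that has few large eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a smooth projective geometrically irreducible surface over a field $k$, with Picard number $\rho(X)$ and first \'etale Betti number $b_1(X)$. A \emph{negative curve} is a reduced irreducible curve $C\subset X$ with $C^2<0$. Its geometric genus $g(C)$ is the sum of the genera of the normalizations of the components of $(C_{\bar k})_{\rm red}$. Even over $\mC$, a surface can carry infinitely many negative curves of a single genus \cite[Thm.~4.3]{BHK}. Chinburg and Stover discovered that this cannot happen when the genus is small compared with $b_1(X)$. If $\tau(X)$ denotes the number of negative curves with $g(C)<b_1(X)/4$, they proved that $\tau(X)$ is finite, and that
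\[
\tau(X)\le 2^{\,0.902\,\rho(X)}
\]
once $\rho(X)$ is large \cite[Thm.~1.2]{CS}. They raised the following problem \cite[Question~1.4]{CS}.

\begin{Question}\label{q:CS}
Can $\tau(X)$ grow exponentially with $\rho(X)$ along a sequence of surfaces? Can it do so while $b_1(X)$ stays bounded?
\end{Question}

The proof in \cite{CS} shows that the classes of these curves form a \emph{hyperbolic code}, and then applies the bound of Kabatiansky and Levenshtein \cite{KL} for spherical codes. Xiong \cite{Xiong} gave another proof of an exponential bound for such codes. The recent improvement of \cite{KL} in \cite{OAI}, in the numerical form given in \cite[Lem.~2.4]{Laarhoven}, lowers the constant $0.902$ to $0.896$. We know of no better estimate for $\tau(X)$. Hyperbolic codes of exponential size exist \cite[Thm.~1.5]{CS}, so this method alone cannot give a subexponential one. In a different direction, Lu \cite{Lu} and Mendes Lopes--Pardini \cite{MLP} bound the canonical degrees of curves of small genus on irregular minimal complex surfaces of general type. Their bounds involve $K_X^2$ rather than $\rho(X)$.

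We answer both parts of Question \ref{q:CS} in the negative. All constants below are effective, and an implied constant depends only on the parameters shown as subscripts.

\begin{thm}\label{thm:zero}
If $k$ has characteristic zero, then
\[
\tau(X)=O(\rho(X)^3).
\]
For $0<\beta<1/4$, the number of negative curves with $g(C)<\beta\, b_1(X)$ is $O_\beta(\rho(X)^{5/2})$. It is $O_\beta(\rho(X)^{3/2})$ if $\beta<(\sqrt3-1)/4$, for instance if $\beta=1/6$.
\end{thm}

\begin{thm}\label{thm:all}
There is an absolute constant $c_1$ such that, over every field,
\[
\tau(X)\le \rho(X)^{\,c_1\min\{\rho(X)^{1/3},\ b_1(X)^{1/2}\}}.
\]
\end{thm}

The proofs use $g(C)$ only as an upper bound for the dimension of the abelian subvariety of the Albanese variety generated by $C$. Both theorems therefore hold with this dimension in place of the genus.

\begin{example}\label{ex:easy}
Let $B$ be a curve of positive genus. Blowing up points on distinct fibers of $B\times\mathbb P^1\to B$ gives surfaces with $\tau(X)\ge 2\rho(X)-4$. If $B$ is elliptic, the blow-up of $B\times B$ at the origin has $b_1=4$ and infinitely many negative curves of genus one. So in every characteristic the inequality in the definition of $\tau(X)$ has to be strict.
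\end{example}

One might expect a linear upper bound to match this example. In positive characteristic there is none.

\begin{thm}\label{thm:lower}
There is an absolute constant $c_2>0$ such that, for every prime $p$, there are surfaces $X$ over $\overline{\mF}_p$ with $\rho(X)$ arbitrarily large and $\tau(X)\ge c_2\,\rho(X)^{5/4}$.
\end{thm}

These results do not determine the true order of growth, and we leave the following open.

\begin{Question}
What is the best exponent in characteristic zero, which we know only to lie between $1$ and $3$? Is there a polynomial bound in positive characteristic that is independent of $b_1(X)$?
\end{Question}

Here is the idea of the upper bounds. By duality with the pullback of divisors from the Albanese variety $A$, each divisor class on $X$ gives a self-adjoint element of $\End(A)\otimes\mR$. A curve of small genus gives a positive semidefinite element of small rank. After a suitable choice of base point in the hyperbolic space of $X$, almost all of the curves become vectors $x_i\in\mR^n$, with $n<\rho(X)$, such that
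\[
\ip{x_i}{x_j}\le 1\quad (i\ne j),\qquad \ip{x_i}{\Lambda x_i}\ge 1 .
\]
The first inequality says that distinct curves meet nonnegatively. The second comes from the rank condition, and $\Lambda$ is an operator that is the same for all the curves. The key point is that
\[
\Tr\Lambda^2\le 3\ \text{ in characteristic zero},\qquad \Tr\Lambda^3\le 14\ \text{ in characteristic } p .
\]
In the model case where $\Lambda$ is scalar, the first of these forces the cosines of the angles between the $x_i$ to be at most $\sqrt{3/n}$. Spherical codes with such angles have polynomial size.

\medskip

The paper is arranged as follows. In \S\ref{s:spherical} we collect what we need about spherical codes, and in \S\ref{s:ellipsoidal} we state bounds for families of vectors of the above kind. The link with negative curves is Theorem \ref{thm:key} in \S\ref{s:neg}, from which we deduce Theorems \ref{thm:zero} and \ref{thm:all}. The bounds for codes are proved in \S\ref{s:upper} and \S\ref{s:hyper}, using a computation deferred to \S\ref{s:appendix}. Theorem \ref{thm:lower} is proved in \S\ref{s:lower}, and Theorem \ref{thm:key} in \S\ref{s:albanese}.

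Several ingredients adapt known ideas. The use of the Albanese variety and the hyperbolic code property are from \cite{CS}. The polynomials in \S\ref{s:upper} are modeled on those of Levenshtein \cite{Lev}, and the argument with high moments there follows Sidel'nikov \cite{Sid}. The base point is chosen as in operator scaling \cite{Gurvits}. The bound on $\Tr\Lambda^3$ is an analog of the Krein condition for strongly regular graphs. Theorem \ref{thm:lower} was suggested by the surface of lines on a Fermat threefold studied by Cheng \cite{Cheng}.

\section{Spherical codes}\label{s:spherical}

Let $n\ge1$. Given $x_1,\dots,x_m\in\mR^n$ and a polynomial $f(z)$, put
\[
\Av f=\frac1{m^2}\sum_{i,j=1}^m f(\ip{x_i}{x_j}).
\]
Then $\Av z^r=|m^{-1}\sum_i x_i^{\otimes r}|^2\ge0$ for all $r\ge 0$. If $f(\ip{x_i}{x_j})\le0$ for $i\neq j$ and $\Av f>0$, then
\begin{equation}\label{eq:delsarte}
m\le \max_i f(|x_i|^2)\,/\Av f .
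\end{equation}
This is the principle behind the method of Delsarte, Goethals and Seidel \cite{DGS}. The first lemma below is due to Rankin \cite{Rankin}, and the second is a weak form of a bound in \cite{Lev}.

\begin{lemma}\label{lem:rankin}
A family of nonzero vectors in $\mR^n$ with pairwise nonpositive inner products has at most $2n$ members.
\end{lemma}

\begin{lemma}\label{lem:cubic}
A family of unit vectors in $\mR^n$ with pairwise inner products at most $1/(2\sqrt n)$ has at most $3n^{3/2}$ members.
\end{lemma}

\begin{proof}
Let $s=1/(2\sqrt n)$ and $f=(z-s)(z+2s)^2=z^3+3sz^2-4s^3$. The matrix $m^{-1}\sum x_ix_i^{T}$ has trace $1$, so $\Av z^2\ge1/n$. Hence $\Av f\ge 3s/n-4s^3=n^{-3/2}$. Since $f(1)<3$, the lemma follows from \eqref{eq:delsarte}.
\end{proof}

We will also use the monic Hermite polynomials
\[
H_j(z)=\sum_{0\le r\le j/2}\frac{(-1)^r\,j!}{2^r\,r!\,(j-2r)!}\,z^{j-2r},
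\]
which satisfy
\begin{equation}\label{eq:product}
H_aH_b=\sum_{r=0}^{\min(a,b)}r!\binom ar\binom br H_{a+b-2r}.
\end{equation}
The largest roots of $H_2=z^2-1$ and $H_3=z^3-3z$ are $\xi_2=1$ and $\xi_3=\sqrt3$.

\section{Ellipsoidal codes}\label{s:ellipsoidal}

Let $\Lambda$ be a positive semidefinite symmetric operator on $\mR^n$. Write $\|\Lambda\|$ for its largest eigenvalue and $\Lambda[x]=\ip x{\Lambda x}$. Give $\mR\oplus\mR^n$ the Lorentzian product $(t,x)\cdot(t',x')=tt'-\ip x{x'}$.

\begin{dfn}
An \emph{ellipsoidal code} for $\Lambda$, or \emph{$\Lambda$-code}, is a finite family $x_1,\dots,x_m\in\mR^n$ with $\Lambda[x_i]\ge1$ for all $i$ and $\ip{x_i}{x_j}\le1$ for $i\ne j$. It is \emph{hyperbolic} if the vectors $v_i=(1,x_i)$ satisfy $v_i^2<0$ and $(v_i\cdot v_j)^2\le v_i^2v_j^2$ for all $i,j$.
\end{dfn}

In the hyperbolic case the $v_i$ form a hyperbolic code of angle at least $\pi/2$ in the terminology of \cite{CS}.

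\begin{lemma}\label{lem:normalize}
After discarding at most $3n^{3/2}$ members of a $\Lambda$-code and shortening the others, one obtains a $\Lambda$-code with $\Lambda[x_i]=1$ and $|x_i|^2\le2\sqrt n$ for all $i$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:cubic} applies to the directions of the members with $|x_i|^2>2\sqrt n$. Divide each remaining member by $\Lambda[x_i]^{1/2}\ge1$.
\end{proof}

We prove the next two theorems in \S\ref{s:upper} and \S\ref{s:hyper}.

\begin{thm}\label{thm:gap}
Let $\ell\in\{2,3\}$ and $0<\epsilon<1$. Suppose that $\|\Lambda\|\le1-\epsilon$ and $\Tr\Lambda^2\le c$, and let $m$ be the size of a $\Lambda$-code in $\mR^n$.
\begin{enumerate}
\item[(i)] If $c=\xi_\ell^2$, then $m=O_\epsilon(n^\ell)$.
\item[(ii)] If $c<\xi_\ell^2$, then $m=O_{\epsilon,c}(n^{\ell-1/2})$.
\item[(iii)] If $\|\Lambda\|\le0.91$ and $c\ge1$, then $m\le(2n)^{O(c)}$.
\end{enumerate}
\end{thm}

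\begin{thm}\label{thm:hyper}
Suppose that $\|\Lambda\|\le1$, and let $m$ be the size of a hyperbolic $\Lambda$-code in $\mR^n$.
\begin{enumerate}
\item[(i)] If $\Tr\Lambda^2\le3$, then $m=O(n^3)$.
\item[(ii)] If $\Tr\Lambda^3\le14$, then $m\le(2n)^{O(1+\Tr\Lambda^2)}$.
\end{enumerate}
\end{thm}

\section{Negative curves, ellipsoidal codes, and Theorems \ref{thm:zero} and \ref{thm:all}}\label{s:neg}

The following result, proved in \S\ref{s:albanese}, contains all of the algebraic geometry needed for the upper bounds.

\begin{thm}\label{thm:key}
Suppose that $b_1(X)>0$ and $0<\alpha<1/2$. Let $C_1,\dots,C_m$ be distinct negative curves with $g(C_i)\le\alpha\, b_1(X)/2$, and assume that $m>2\rho(X)$. Then for some $1\le n<\rho(X)$ there are a positive semidefinite operator $\Lambda$ on $\mR^n$ with $\|\Lambda\|\le1$ and a hyperbolic $\Lambda$-code $(x_i)$ with at least $m-2n$ members, such that:
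\begin{enumerate}
\item[(a)] $\Lambda[x_i]\ge(1-\alpha)/\alpha$ for all $i$;
\item[(b)] in characteristic zero, $\Tr\Lambda^2\le3$;
\item[(c)] in positive characteristic, $\Tr\Lambda\le b_1(X)+1$ and $\Tr\Lambda^3\le14$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:zero} and \ref{thm:all}]
There are no curves to count unless $b_1(X)>0$ and $\rho(X)\ge2$. It suffices to bound the size $m$ of a finite set of the curves in question, and we may assume that $m>2\rho(X)$. Theorem \ref{thm:key} then applies for some $\alpha<1/2$.

In characteristic zero, Theorem \ref{thm:hyper}(i) gives $m=O(\rho(X)^3)$. If $g(C_i)<\beta b_1(X)$ for all $i$, we can take $\alpha=2\beta$. By (a), the $x_i$ then form a code for $\frac{\alpha}{1-\alpha}\Lambda$. This operator has norm at most $\alpha/(1-\alpha)<1$, and the trace of its square is at most $c=3\alpha^2/(1-\alpha)^2$. We always have $c<3$, and $c<1$ when $\beta<(\sqrt3-1)/4$. Theorem \ref{thm:gap}(ii) now gives the rest of Theorem \ref{thm:zero}.

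In positive characteristic, (c) and H\"older's inequality give
\[
\Tr\Lambda^2\le\min\bigl\{14^{2/3}n^{1/3},\ \sqrt{14(b_1(X)+1)}\bigr\}.
\]
So Theorem \ref{thm:all} follows from Theorem \ref{thm:hyper}(ii). In characteristic zero it follows from Theorem \ref{thm:zero}.
\end{proof}

\section{The upper bound for ellipsoidal codes}\label{s:upper}

When all eigenvalues of $\Lambda$ are small, the Hermite polynomials can play the role that Gegenbauer polynomials play for spherical codes. The following lemma, proved in \S\ref{s:appendix}, makes this precise.

\begin{lemma}\label{lem:moments}
Suppose that $\Lambda[x_i]=1$ for $1\le i\le m$ and that $\|\Lambda\|\le\delta\le1$.
\begin{enumerate}
\item[(a)] There is an absolute constant $c_0>0$ such that, if $\Tr\Lambda^2\le1$, then $\Av(H_j+c_0\delta^2z^j)\ge0$ for $1\le j\le6$.
\item[(b)] If $\Tr\Lambda^2\le c$, then for every $l\ge1$,
\[
\Av z^{2l}\ge\prod_{r=0}^{l-1}\frac{2r+1}{c+2r\delta^2}.
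\]
\end{enumerate}
\end{lemma}

Fix $\ell\in\{2,3\}$ and write $\xi=\xi_\ell$. For real $\eta$, put $\eta_+=\max(\eta,0)$.

\begin{lemma}\label{lem:lev}
There is an absolute constant $0<\gamma\le1/3$ with the following property. Let $R\ge1$ and $-\gamma/R\le\eta\le\xi$. Suppose that $\Tr\Lambda^2\le1$ and $\|\Lambda\|^2\le\gamma(\eta_++1/R)$, and that $x_1,\dots,x_m$ satisfy
\[
\Lambda[x_i]=1,\qquad |x_i|^2\le R,\qquad \ip{x_i}{x_j}\le\xi-\eta\quad(i\ne j).
\]
Then $m=O\bigl(R^{2\ell-1}/(\eta_++1/R)\bigr)$.
\end{lemma}

\begin{proof}
Let $G=H_\ell/(z-\xi)$. Thus $G=H_1+H_0$ if $\ell=2$, and $G=H_2+\sqrt3H_1+H_0$ if $\ell=3$. By \eqref{eq:product}, the Hermite expansion of $H_\ell G$ has positive coefficients in degrees $1,\dots,2\ell-1$ and coefficient zero in degree $0$. The expansion of $G^2$ has nonnegative coefficients, with a positive one in degree $0$. Consider
\[
f=(1+z/R)(z-\xi+\eta)G^2=(1+z/R)(H_\ell G+\eta G^2)=\sum_{j=0}^{2\ell}a_jH_j .
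\]
The $a_j$ are bounded. Since $zH_j=H_{j+1}+jH_{j-1}$, there is an absolute $\kappa>0$ such that, for all sufficiently small $\gamma$,
\[
a_0\ge\kappa(\eta_++1/R),\qquad a_j\ge\kappa\quad(1\le j\le2\ell-1),\qquad a_{2\ell}=1/R .
\]

Let $\delta=\|\Lambda\|$, and expand $f$ instead in the basis consisting of $1$ and the polynomials $H_j+c_0\delta^2z^j$ with $1\le j\le2\ell$. The change of basis is triangular and differs from the identity by $O(\delta^2)$. So the top coefficient stays positive and the others change by $O(\delta^2)$. For small $\gamma$, all the new coefficients are therefore positive, and the constant one is at least $\kappa(\eta_++1/R)/2$. By Lemma \ref{lem:moments}(a), this number is a lower bound for $\Av f$. Finally, $f\le0$ on $[-R,\xi-\eta]$ and $f=O(R^{2\ell-1})$ on $[0,R]$, so \eqref{eq:delsarte} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
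We may assume that the code is normalized as in Lemma \ref{lem:normalize}.

We begin with (i) and (ii), where we may also assume that $c\ge1/2$. Let $D$ be a positive integer, to be chosen below. Write $x_i=y_i+w_i$, where $y_i$ is the component in the span of eigenvectors for the $\min(D,n)$ largest eigenvalues of $\Lambda$. Let $\Lambda'$ be the restriction of $\Lambda$ to the orthogonal complement of this span, and put
\[
\Delta=\frac{D\|\Lambda'\|^2}{2c},\qquad \sigma=\sqrt c\,(1-\Delta).
\]
Since $0\le\Tr\Lambda'^2\le c(1-2\Delta)$, we have $\Delta\le1/2$, and
\begin{equation}\label{eq:delta}
\Tr(\Lambda'/\sigma)^2\le1,\qquad \|\Lambda'/\sigma\|^2\le8\Delta/D .
\end{equation}

According to the direction of $y_i$, divide the code into $O_{D,\epsilon}(1)$ parts in each of which $\ip{y_i}{y_j}\ge(1-\epsilon/8)|y_i||y_j|$. It is enough to bound one part. In it,
\[
\ip{w_i}{w_j}\le1-(1-\epsilon/8)|y_i||y_j|\quad(i\neq j),\qquad \Lambda'[w_i]\ge1-(1-\epsilon)|y_i|^2 .
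\]
For the members with $|y_i|^2>1+\epsilon/4$, the $w_i$ have pairwise negative inner products. There are at most $2n$ of these by Lemma \ref{lem:rankin}.

Given $0<t_0\le1/2$, sort the remaining members into the \emph{central class}, where $|y_i|^2\le t_0$, and \emph{shells}, where $t\le|y_i|^2\le(1+\epsilon/4)t$. Here $t$ runs over the powers of $(1+\epsilon/4)^{-1}$ in $[t_0/2,1]$. In the central class, $\ip{w_i}{w_j}\le1$ and $\Lambda'[w_i]\ge1-t_0$. In a shell, $\ip{w_i}{w_j}\le1-(1-\epsilon/8)t$ and $\Lambda'[w_i]\ge1-(1-3\epsilon/4)t$. In all cases $\Lambda'[w_i]\ge\epsilon/2$.

Set $\tilde w_i=(\sigma/\Lambda'[w_i])^{1/2}w_i$ and $R=8\sqrt n/\epsilon$. Then $(\Lambda'/\sigma)[\tilde w_i]=1$ and $|\tilde w_i|^2\le R$. For distinct members of one class,
\begin{equation}\label{eq:classes}
\ip{\tilde w_i}{\tilde w_j}\le
\begin{cases}
\sigma(1+2t_0)&\text{in the central class},\\
\sigma(1-\epsilon t/2)&\text{in the shell with parameter }t.
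\end{cases}
\end{equation}
We apply Lemma \ref{lem:lev} to each class, with the operator $\Lambda'/\sigma$.

For (i), take $t_0=\gamma/(4R)$ and $D=\lceil8/\gamma\rceil$. By \eqref{eq:classes}, we may use $\eta=\Delta-\gamma/R$ for the central class and $\eta=\Delta+\epsilon t/4$ for a shell. In both cases $\eta_++1/R\ge\Delta$, so \eqref{eq:delta} gives the hypotheses of the lemma. The central class has $O(R^{2\ell})$ members and a shell has $O_\epsilon(R^{2\ell-1}/t)$. As $\sum 1/t=O_\epsilon(R)$, the total is $O_\epsilon(n^\ell)$.

For (ii), let $\eta=(\xi-\sqrt c)/2$. Choose $t_0$, depending only on $c$, with $\sqrt c\,(1+2t_0)\le\xi-\eta$, and take $D=\lceil4/(\gamma\eta)\rceil$. Lemma \ref{lem:lev} applies to every class with this $\eta$. There are $O_{\epsilon,c}(1)$ classes, each with $O_{\epsilon,c}(n^{\ell-1/2})$ members.

For (iii), put $u=\lceil2c\rceil$ and $l=40u$. We have
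\[
\prod_{r=0}^{l-1}\frac{c+2r(0.91)^2}{2r+1}\le0.83^{\,l}\prod_{r=0}^{l-1}\Bigl(1+\frac u{r+1}\Bigr)=0.83^{\,l}\binom{l+u}{u}\le(0.83^{40}\cdot41e)^u<\frac14 .
\]
So $\Av z^{2l}\ge4$ by Lemma \ref{lem:moments}(b). The polynomial $f=z^{2l+1}+z^{2l}-2$ is nonpositive for $z\le1$, and $\Av f\ge2$. Hence \eqref{eq:delsarte} gives $m\le(2\sqrt n)^{2l+1}$.
\end{proof}

\section{The upper bound for hyperbolic codes}\label{s:hyper}

The hyperbolic condition lets us remove the eigenvalues of $\Lambda$ that are close to $1$.

\begin{lemma}\label{lem:large}
Suppose that $\|\Lambda\|\le1$ and that exactly $d\ge1$ eigenvalues of $\Lambda$ exceed $0.9$. Let $\Lambda_1$ be obtained from $\Lambda$ by replacing these eigenvalues by $0$ and multiplying the others by $1.01$. If every $\Lambda_1$-code has at most $m_1$ members, then a hyperbolic $\Lambda$-code has size
\[
O_d\bigl(n^{(d+7)/4}+n^{\max(1,d-1)/2}\,m_1\bigr).
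\]
\end{lemma}

\begin{proof}
Let $E_1\subset\mR^n$ be the $d$-dimensional space belonging to the large eigenvalues. Rescale $v_i=(1,x_i)$ by a positive number so that $v_i^2=-1$. Write $v_i=Y_i+w_i$, with $Y_i=(t_i,y_i)\in\mR\oplus E_1$, $t_i>0$, and $w_i\in E_1^\perp\subset\mR^n$. The condition $\Lambda[x_i]\ge1$ becomes $\Lambda[y_i]+\Lambda[w_i]\ge t_i^2$. Therefore
\[
Y_i^2\le\Lambda[w_i]\le0.9\,|w_i|^2,\qquad |w_i|^2=1+Y_i^2 .
\]
It follows that $-1\le Y_i^2\le9$ and $|w_i|^2\le10$. Since $0\le v_i\cdot v_j\le1$ for $i\ne j$, we get
\begin{equation}\label{eq:gram}
\ip{w_i}{w_j}\le Y_i\cdot Y_j\quad(i\ne j),\qquad |Y_i\cdot Y_j|\le11\quad(\text{all }i,j).
\end{equation}
Put $b=1/(8\sqrt n)$.

First consider the members with $Y_i^2\le b$. Choose among the $Y_i$ a basis of their span for which the determinant has the largest absolute value. By Cramer's rule, every $Y_i$ has coordinates in $[-1,1]$ in this basis. Cut the coordinate cube into $O_d(n^{(d+1)/4})$ cubes of side at most $\sqrt{2b/11}/(d+1)$. If $Y_i$ and $Y_j$ lie in the same small cube, then $|(Y_i-Y_j)^2|\le2b$ by \eqref{eq:gram}. For $i\ne j$ this gives
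\[
\ip{w_i}{w_j}\le Y_i\cdot Y_j\le\tfrac12(Y_i^2+Y_j^2)+b .
\]
By Lemma \ref{lem:rankin}, at most $2n$ members in a small cube have $Y_i^2<-b$. Those with $|Y_i^2|\le b$ satisfy $|w_i|^2\ge1/2$ and $\ip{w_i}{w_j}\le2b$, so Lemma \ref{lem:cubic} allows at most $3n^{3/2}$ of them. This accounts for the first term in the bound.

For the members with $Y_i^2>b$, the points $Y_i/\sqrt{Y_i^2}$ lie in the hyperboloid model of hyperbolic $d$-space. By \eqref{eq:gram}, they lie in a ball of radius $\log(22/b)$. Comparing volumes, this ball is covered by $O_d(n^{\max(1,d-1)/2})$ sets of diameter at most $\operatorname{arccosh}(1.01)$. For the points in one such set, the vectors $w_i/\sqrt{1.01\,Y_i^2}$ form a $\Lambda_1$-code, by \eqref{eq:gram} and the inequality $\Lambda[w_i]\ge Y_i^2$. This accounts for the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Let $d$ be the number of eigenvalues exceeding $0.9$. If $d=0$, both statements follow from Theorem \ref{thm:gap}. Otherwise we use Lemma \ref{lem:large}, noting that $\|\Lambda_1\|\le0.91$.

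In case (i) we have $d\le3$ and $\Tr\Lambda_1^2\le1.01^2(3-0.81d)$. If $d\le2$, this is less than $2.3$, so $m_1=O(n^{5/2})$ by Theorem \ref{thm:gap}(ii), and $m=O(n^3)$. If $d=3$, it is less than $0.6$, so $m_1=O(n^{3/2})$ and $m=O(n^{5/2})$. In case (ii) we have $d<20$, and Theorem \ref{thm:gap}(iii) bounds $m_1$.
\end{proof}

\section{The lower bound in positive characteristic}\label{s:lower}

This section proves Theorem \ref{thm:lower}. We work over $\overline{\mF}_p$. Let $s>1$ be a power of $p^2$, and choose $d\in\{2,3\}$ different from $p$, so that $d$ divides $s-1$. Put
\[
B(x,y)=x_0y_0^s+x_1y_1^s+x_2y_2^s .
\]
The Hermitian curve $Y\subset\mathbb P^2$, defined by $B(x,x)=0$, is smooth of genus $g=s(s-1)/2$ and has $s^3+1$ points over $\mF_{s^2}$. Let $F$ be its $s^2$-power Frobenius map. On $Y\times Y$, let $\Delta$ be the diagonal, $\Gamma_1=\{(Fy,y)\}$ and $\Gamma_2=\{(x,Fx)\}$.

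For $x,y\in Y$ we have $B(x,y)=\sum x_i(y_i-x_i)^s$ and $B(Fy,y)=B(y,y)^s=0$. Hence $B(x,y)$ has divisor $s\Delta+\Gamma_1$ on $Y\times Y$, and $B(y,x)$ has divisor $s\Delta+\Gamma_2$. Thus
\[
\varphi=-B(y,x)/B(x,y)
\]
is a rational section of $\mathcal O(1,-1)^{\otimes(s-1)}$ with divisor $\Gamma_2-\Gamma_1$.

Since $dF=0$, the curves $\Gamma_1$ and $\Gamma_2$ meet transversally. They do so in $\#Y(\mF_{s^4})=O(s^4)$ points. Let $Z$ be the blow-up of $Y\times Y$ at these points. On $Z$, the divisor of $\varphi$ is the difference of two disjoint smooth curves isomorphic to $Y$. Define $X$ to be the normalization of $Z$ in the extension $u^d=\varphi$, where $u$ takes values in $\mathcal O(1,-1)^{\otimes(s-1)/d}$. Then $X$ is a smooth connected surface, and $X\to Z$ is a tame cyclic cover, totally ramified along these two curves and \'etale elsewhere. Let $\pi\colon X\to Y\times Y$ be the natural map and $q=\dim\Alb(X)=b_1(X)/2$.

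\begin{lemma}\label{lem:invariants}
We have $q>2g$ and $\rho(X)=O(s^4)$.
\end{lemma}

\begin{proof}
The homomorphism $\Alb(X)\to\Jac(Y)^2$ is surjective. If $q\le2g$, it is an isogeny. A generator $\theta$ of the Galois group then acts trivially on $\Alb(X)$. Since $\theta$ has a fixed point, every rational map from $X$ to a torsor under an abelian variety is invariant under $\theta$.

For $x,y\in Y$ we have $B(x+ty,x+ty)=tB(y,x)+t^sB(x,y)$. So $x+ty$ lies on $Y$ when $t^{s-1}=\varphi(x,y)$. A general point $P=(x,y,u)$ of $X$ therefore determines a reduced divisor
\[
D_P=\sum_{t^{(s-1)/d}=u}[x+ty]
\]
of degree $(s-1)/d$ on $Y$. The divisors $D_P$ and $D_{\theta P}$ are disjoint. By the previous paragraph they are linearly equivalent, so $h^0(D_P)\ge2$. However, any $s-1$ or fewer distinct points impose independent conditions on plane curves of degree $s-2$, as one sees using unions of lines. Since $K_Y=\mathcal O(s-2)$, Riemann--Roch gives $h^0(D_P)=1$. This contradiction shows that $q>2g$.

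A general fiber of either projection $X\to Y$ is birational to a cyclic cover of $Y$ of degree $d$ branched at two points, which has genus $dg$. The sum of one such fiber for each projection is a connected nef divisor of positive self-intersection. The Jacobians of the normalized components of such a divisor generate $\Alb(X)$ \cite[Thm.~8.3]{CS}, so $q\le2dg$. Also
\[
c_2(X)=d\,c_2(Z)-2(d-1)(2-2g)=O(s^4).
\]
Hence $\rho(X)\le b_2(X)=c_2(X)-2+4q=O(s^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $v\in\mathbb P^2(\mF_{s^2})\smallsetminus Y$, and let $\zeta\ne1$ satisfy $\zeta^{s+1}=1$. The unitary reflection
\[
\sigma(x)=x+(\zeta-1)\frac{B(x,v)}{B(v,v)}\,v
\]
preserves $Y$. In this way we obtain $s(s^4-s^3+s^2)\ge s^5/2$ distinct automorphisms of $Y$. For $x\in Y$,
\[
B(\sigma x,x)=(\zeta-1)\frac{B(x,v)^{s+1}}{B(v,v)},\qquad
B(x,\sigma x)=(\zeta^{-1}-1)\frac{B(x,v)^{s+1}}{B(v,v)}.
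\]
Thus $\varphi(x,\sigma x)=\zeta$ is constant, and $\pi$ splits over the generic point of the graph $\Gamma_\sigma$. Choose a curve $C_\sigma\subset X$ mapping birationally onto $\Gamma_\sigma$. It occurs with multiplicity one in $\pi^*\Gamma_\sigma$, so
\[
C_\sigma^2\le C_\sigma\cdot\pi^*\Gamma_\sigma=\Gamma_\sigma^2=2-2g<0 .
\]
By Lemma \ref{lem:invariants}, $g(C_\sigma)=g<b_1(X)/4$. Therefore $\tau(X)\ge s^5/2$, while $\rho(X)=O(s^4)$. Theorem \ref{thm:all} shows that $\rho(X)\to\infty$ as $s\to\infty$.
\end{proof}

\section{The proof of Theorem \ref{thm:key}}\label{s:albanese}

Choose an ample divisor $L$ on $X$, and extend scalars to $\bar k$. Let $a\colon X\to A$ be the Albanese map, so that $q=\dim A=b_1(X)/2$. Let $A_i$ be the quotient of $A$ by the image of the Jacobians of the normalized components of $C_i$. We will use only the following properties.
\begin{enumerate}
\item[(A)] The $C_i$ are effective divisors with $C_i^2<0\le C_i\cdot C_j$ for $i\ne j$.
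\item[(B)] The quotient $A_i$ has dimension at least $(1-\alpha)q$, and $C_i$ has degree zero on the pullback of an ample divisor on $A_i$.
\item[(C)] For some $r$, the map $X^{2r}\to A$ sending $(P_j,Q_j)_{j}$ to $\sum_j(a(P_j)-a(Q_j))$ is surjective.
\end{enumerate}
These data are defined over a finitely generated field. In characteristic zero we embed that field in $\mC$. In characteristic $p$ we spread the data out over a finitely generated $\mF_p$-algebra and specialize at a closed point of good reduction. This preserves intersection numbers, and it preserves (C) by properness. So we may assume that the ground field is $\mC$ or $\overline{\mF}_p$, with $A$ now any abelian variety satisfying (B) and (C).

Let $N\subset\Num(X)_\mR$ be the span of $L$ and the $C_i$. By the Hodge index theorem, $N$ has signature $(1,n)$ for some $n\ge1$. Its dimension is the rank of the intersection matrix of these divisors, so $n$ is less than the Picard number $\rho$ of the original surface. Write $\mathcal C$ for the component of $\{D\in\Num(X)_\mR:D^2>0\}$ containing $L$.

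We recall some standard facts from \cite[\S\S16, 19--21]{Mumford}. Fix an ample divisor $\Theta$ on $A$. The algebra $\mathcal R=\End(A)\otimes\mR$ is a product of matrix algebras over $\mR$, $\mC$ and the quaternions $\mH$, with the Rosati involution acting as conjugate transposition. The polarization identifies $\NS(A)_\mR$ with the space $J$ of self-adjoint elements. Under this identification $\Theta$ is $1$, the nef classes are the positive semidefinite elements, and pullback by an endomorphism $u$ is $P\mapsto u^*Pu$.

Let $\tr$ be $1/(2q)$ times the trace on the rational Tate module, extended linearly to $\mathcal R$. On $J$ it is a convex combination, with positive weights, of the normalized traces of the simple factors. For $P\ge0$, let $\rk P\in[0,1]$ be the value of $\tr$ on the projection onto the range of $P$. The pullback of an ample class from a quotient $A'$ of $A$ has $\rk$ equal to $\dim A'/q$.

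Let $\psi=a^*\colon J\to\Num(X)_\mR$, and define $\phi\colon\Num(X)_\mR\to J$ by
\[
\tr(\phi(D)P)=D\cdot\psi(P)\qquad\text{for all }P\in J .
\]

\begin{lemma}\label{lem:phi}
\leavevmode
\begin{enumerate}
\item[(i)] The element $\phi(D)$ is positive semidefinite for $D\in\overline{\mathcal C}$, and positive definite for $D\in\mathcal C$.
\item[(ii)] We have $\phi(C_i)\ge0$ and $\rk\phi(C_i)\le\alpha$.
\item[(iii)] If $\phi(D),\phi(D')\ge0$ and $\rk\phi(D)+\rk\phi(D')<1$, then some nonzero element of $\overline{\mathcal C}$ is orthogonal to both $D$ and $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P\ge0$, then $\psi(P)$ is nef. Hence $\phi(D)\ge0$ when $D$ is effective or lies in $\overline{\mathcal C}$. The element $\phi(L)$ is rational. If it were singular, the projection onto its kernel would be a positive multiple of a nonzero endomorphism $u$ of $A$ with $L\cdot a^*u^*\Theta=0$. Then $u\circ a$ would be constant, contrary to (C). So $\phi(L)$ is positive definite, and $\psi(P)$ is a nonzero element of $\overline{\mathcal C}$ for every nonzero $P\ge0$. This gives (i).

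By (B), $\tr(\phi(C_i)P)=0$ for some $P\ge0$ with $\rk P\ge1-\alpha$. The ranges of $\phi(C_i)$ and $P$ are then orthogonal, which gives (ii). In (iii), $\phi(D)$ and $\phi(D')$ have a common kernel in some simple factor. If $P$ is the projection onto it, then $\psi(P)$ is the required class.
\end{proof}

The orthogonal complement of a nonzero element of $\overline{\mathcal C}$ is negative semidefinite. So (ii) and (iii) give
\begin{equation}\label{eq:CScode}
(C_i\cdot C_j)^2\le C_i^2\,C_j^2 ,
\end{equation}
which recovers \cite[Thm.~4.4]{CS}. Next we choose the base point.

\begin{lemma}\label{lem:balanced}
There is an $h\in N\cap\mathcal C$ with $h^2=1$ such that $\tr(\phi(h)^{-1}\phi(x))=0$ for all $x\in N$ orthogonal to $h$.
\end{lemma}

\begin{proof}
Suppose that some nonzero $F\in N\cap\overline{\mathcal C}$ has $F^2=0$ and $\rk\phi(F)\le1/2$. The only elements of $\overline{\mathcal C}$ orthogonal to $F$ are multiples of $F$, so Lemma \ref{lem:phi} gives $C_i\cdot F=0$ for all $i$. Applying Lemma \ref{lem:rankin} in the negative definite space $(N\cap F^\perp)/\mR F$ gives $m\le2\rho$, contrary to hypothesis. Hence $\rk\phi(F)>1/2$ for every nonzero isotropic $F\in N\cap\overline{\mathcal C}$.

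Fix a point $h_0$ of the hyperboloid $\{h\in N\cap\mathcal C:h^2=1\}$. A point at distance $t$ from $h_0$ has the form $h=(\sinh t)F+e^{-t}h_0$, where $F$ is isotropic and $F\cdot h_0=1$. These $F$ form a compact set. So there is an $\epsilon>0$ such that $\phi(h_0)\ge\epsilon$, and such that for each of these $F$ the spectral projection of $\phi(F)$ for $[\epsilon,\infty)$ has $\tr$ at least $1/2+\epsilon$. Therefore
\[
\tr\log\phi(h)\ge\tr\log\bigl((\sinh t)\phi(F)+\epsilon e^{-t}\bigr)\ge\log(\epsilon/2)+2\epsilon t .
\]
Thus $\tr\log\phi$ attains a minimum on the hyperboloid. The vanishing of its derivative there is the assertion of the lemma.
\end{proof}

Fix such an $h$. Let $\overline E$ be its orthogonal complement in $\Num(X)_\mR$, with the Euclidean product $\ip xy=-x\cdot y$, and let $E=\overline E\cap N\cong\mR^n$. Put
\[
S=\phi(h)^{-1/2},\qquad M(D)=S\phi(D)S .
\]
Then $M(h)=1$, and $\tr M(x)=0$ for $x\in E$. If $x\in\overline E$ is a unit vector, then $h\pm x\in\overline{\mathcal C}$, so $1\pm M(x)\ge0$. Hence
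\begin{equation}\label{eq:contraction}
\|M(x)\|\le|x|\qquad(x\in\overline E).
\end{equation}
Define $\overline\Lambda$ on $\overline E$ by $\overline\Lambda[x]=\tr M(x)^2$, and let $\Lambda$ be the operator given by the restriction of this form to $E$. By \eqref{eq:contraction}, $0\le\Lambda\le1$.

We have $C_i\cdot h=\tr M(C_i)\ge0$. At most $2n$ of the $C_i$ lie in $E$, by Lemma \ref{lem:rankin}. Each of the others is a positive multiple of $h+x_i$ for some $x_i\in E$. The element $1+M(x_i)$ is positive semidefinite, with $\tr$ equal to $1$ and $\rk$ at most $\alpha$. The Cauchy--Schwarz inequality gives
\[
1\le\alpha\tr\bigl((1+M(x_i))^2\bigr)=\alpha(1+\Lambda[x_i]).
\]
This is statement (a) of Theorem \ref{thm:key}. Together with (A) and \eqref{eq:CScode}, it shows that the $x_i$ form a hyperbolic $\Lambda$-code.

By the min-max principle, it remains to prove (b) and (c) with $\overline\Lambda$ in place of $\Lambda$. Let $(e_r)$ be an orthonormal basis of $\overline E$, and put $M_r=M(e_r)$ and $\psi'(P)=\psi(SPS)$. Since $D\cdot\psi'(P)=\tr(M(D)P)$ for all $D$, we have
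\begin{equation}\label{eq:square}
\psi'(P)^2=(\tr P)^2-\sum_r\bigl(\tr(M_rP)\bigr)^2\qquad(P\in J).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:key}(b)]
The algebra $\mathcal R$ acts faithfully on the complex vector space $V=\operatorname{Lie}A$, and the Rosati involution is the adjoint for the Hermitian metric defined by $\Theta$. The class $P\in J$ is represented by the constant $(1,1)$-form $\omega_P$ associated with the Hermitian form $\ip{Pv}{w}$. So $\psi'(P)$ is represented by $f^*\omega_P$, where $f=S\circ da\colon TX\to V$.

At a point where $f$ is not injective, $(f^*\omega_P)^2=0$ for all $P$. At any other point, let $T\subset V$ be the image of $f$, and let $P_T$ be the compression of $P$ to the plane $T$. Then
\[
(f^*\omega_P)^2=\det(P_T)\,(f^*\omega_1)^2 .
\]
In an orthonormal basis of $T$, write
\[
M(x)_T=\begin{pmatrix}l_0(x)+l_3(x)&l_1(x)-il_2(x)\\ l_1(x)+il_2(x)&l_0(x)-l_3(x)\end{pmatrix},
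\]
where the $l_j$ are real linear forms on $\overline E$. Each $l_j$ has norm at most $1$ by \eqref{eq:contraction}. Therefore
\[
\sum_r\det (M_r)_T=|l_0|^2-|l_1|^2-|l_2|^2-|l_3|^2\ge-3 .
\]
Integrating over $X$ gives $\sum_r\psi'(M_r)^2\ge-3\,\psi'(1)^2$. With $b=\sum_r(\tr M_r)^2\ge0$, equation \eqref{eq:square} turns this into
\[
b-\Tr\overline\Lambda^2\ge-3(1-b).
\]
Hence $\Tr\overline\Lambda^2\le3-2b\le3$.
\end{proof}

In positive characteristic, the following lemma takes the place of this pointwise argument.

\begin{lemma}\label{lem:krein}
Let $(B_r)$ be a finite family of complex Hermitian $\nu\times\nu$ matrices such that $\sum_r\ip{B_rv}v^2=|v|^4$ for all $v\in\mC^\nu$. Then the matrix $G=(\nu^{-1}\Tr(B_rB_{r'}))_{r,r'}$ satisfies $\Tr G\le\nu+1$ and $\Tr G^3\le14$.
\end{lemma}

\begin{proof}
Comparing coefficients in the hypothesis gives
\[
\sum_r\bigl((B_r)_{ab}(B_r)_{cd}+(B_r)_{ad}(B_r)_{cb}\bigr)=\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}.
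\]
Define operators on the space of all complex $\nu\times\nu$ matrices by
\[
\Psi(Z)=\sum_rB_rZB_r,\qquad \mathcal L(Z)=\frac1\nu\sum_r\Tr(B_rZ)B_r,\qquad \Pi(Z)=\frac{\Tr Z}{\nu}\,1 .
\]
Multiplying the identity above by $Z_{dc}$ and summing over $c$ and $d$ shows that
\[
\Psi=1+\nu U,\qquad\text{where }U=\Pi-\mathcal L .
\]
Here $\Pi$ is an orthogonal projection of rank one, and $\mathcal L$ is positive semidefinite with the same nonzero eigenvalues as $G$. The hypothesis and Cauchy--Schwarz give $\|\sum x_rB_r\|\le|x|$ for real $x$. So $G\le1$, and $\mathcal L^2\le\mathcal L$.

The operator $Z\mapsto WZW^*$ has trace $|\Tr W|^2$. Every power of $\Psi$ is a sum of such operators, so it has nonnegative trace. From $0\le\Tr\Psi=\nu^2+\nu(1-\Tr G)$ we get $\Tr G\le\nu+1$. Next, $\Tr U\le1$ and $\Tr U^2\le1+\Tr\mathcal L^2\le\nu+2$, while
\[
\Tr U^3=1-3\Tr\bigl(\Pi(\mathcal L-\mathcal L^2)\bigr)-\Tr\mathcal L^3\le1-\Tr G^3 .
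\]
It follows that
\[
0\le\frac{\Tr\Psi^3}{\nu^3}=\frac1\nu+\frac{3\Tr U}{\nu^2}+\frac{3\Tr U^2}{\nu}+\Tr U^3\le1+3+9+1-\Tr G^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}(c)]
We use the following consequence of Tate's theorem \cite{Tate}. A simple abelian variety $A'$ over $\overline{\mF}_p$ is either a supersingular elliptic curve, whose endomorphism algebra is a definite quaternion algebra, or its endomorphism algebra is central of some degree $d$ over a CM field $K$ with $d\,[K:\mathbb Q]=2\dim A'$. Hence every simple factor of $\mathcal R$ is a matrix algebra over $\mC$ or $\mH$, and every minimal projection has $\tr$ equal to $1/q$.

We claim that $\psi(P)^2=0$ whenever $P\ge0$ and $\rk P=1/q$. This is clear if $a(X)$ is a curve, so assume that it is a surface. By Riemann--Roch on $A$, the square of $(t\Theta+P)^q/\Theta^q$ is the characteristic polynomial of $-P$ on the Tate module. That polynomial is divisible by $t^{2q-2}$, so $P^2\cdot\Theta^{q-2}=0$. Now $a(X)$ is a component of a complete intersection of $q-2$ divisors that are linearly equivalent to multiples of $\Theta$. Since $P$ is nef, it follows that $P^2\cdot a(X)=0$, as claimed.

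Fix a simple factor $M_j(\mC)$ or $M_j(\mH)$ of $\mathcal R$. Let $\iota$ be its standard representation on $\mC^\nu$, where $\nu=j$ or $2j$ respectively, so that $\nu\le2q$. A unit vector $v\in\mC^\nu$ lies in the range of a minimal projection $P_v$. For $H\in J$ we have $P_vHP_v=\ip{\iota(H)v}v\,P_v$. The claim applies to $SP_vS$, so \eqref{eq:square} gives
\[
\sum_r\ip{\iota(M_r)v}v^2=1 .
\]
Thus Lemma \ref{lem:krein} applies to the matrices $\iota(M_r)$. Finally, $\overline\Lambda$ is a convex combination of the matrices $G$ obtained from the various simple factors, and $G\mapsto(\Tr G^3)^{1/3}$ is convex on positive semidefinite matrices. Therefore $\Tr\overline\Lambda\le2q+1$ and $\Tr\overline\Lambda^3\le14$.
\end{proof}

\section{Appendix: A computation with polynomials}\label{s:appendix}

We prove Lemma \ref{lem:moments}. Choose coordinates $t_1,\dots,t_n$ in which $\Lambda$ is diagonal, with eigenvalues $\lambda_i$. Give $\mR[t_1,\dots,t_n]$ the Fischer inner product $(\ ,\ )$, for which the monomials are orthogonal and $\|t_1^{a_1}\cdots t_n^{a_n}\|^2=a_1!\cdots a_n!$. Then $\partial_i$ is adjoint to multiplication by $t_i$. So $\mathcal D=\sum\lambda_i\partial_i^2$ is adjoint to multiplication by $Q=\sum\lambda_it_i^2$. Put
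\[
u_j=\frac1m\sum_{i=1}^m\frac{\ip{x_i}t^j}{j!}.
\]
Since $\Lambda[x_i]=1$, we have
\begin{equation}\label{eq:fischer}
\Av z^j=j!\,\|u_j\|^2,\qquad \mathcal Du_j=u_{j-2}\quad(j\ge2).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:moments}(a)]
We may assume that $\Tr\Lambda^2=1$, by adding coordinates in which the $x_i$ vanish and the eigenvalues are at most $\delta$. Let $b=\mathcal D/\sqrt2$. Then
\[
bb^*-b^*b=1+2\sum\lambda_i^2t_i\partial_i .
\]
The last sum is diagonal in the basis of monomials, with eigenvalues in $[0,j\delta^2]$ in degree $j$. By induction on the degree, $b$ and $b^*$ have norm $O(1)$ on polynomials of bounded degree, and there $bb^*=b^*b+1+O(\delta^2)$.

Work in a fixed degree $j\le6$, and let $T=b^*b$ and $l=\lfloor j/2\rfloor$. The commutation relation gives
\[
(b^*)^rb^r\,T=(b^*)^{r+1}b^{r+1}+r\,(b^*)^rb^r+O(\delta^2),
\]
and hence $(b^*)^rb^r=T(T-1)\cdots(T-r+1)+O(\delta^2)$ for $r\le l+1$. Since $b^{l+1}=0$ in degree $j$, every eigenvalue of the symmetric operator $T$ is within $O(\delta^2)$ of one of $0,1,\dots,l$. At these integers the polynomial $\sum_{r=0}^l(-1)^r\binom yr$ takes the values $1,0,\dots,0$. Therefore
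\[
W=\sum_{r=0}^l\frac{(-1)^r}{r!}(b^*)^rb^r\ \ge\ -c_0\delta^2
\]
for an absolute constant $c_0$. By \eqref{eq:fischer},
\[
\Av H_j=j!\,(Wu_j,u_j)\ge-c_0\delta^2\,j!\,\|u_j\|^2=-c_0\delta^2\Av z^j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}(b)]
Direct differentiation gives
\[
\mathcal DQ^{r+1}=2(r+1)(\Tr\Lambda^2)\,Q^r+4r(r+1)\,Q^{r-1}\sum\lambda_i^3t_i^2 .
\]
All coefficients are nonnegative, and those of $\sum\lambda_i^3t_i^2$ are at most those of $\delta^2Q$. So
\[
\|Q^{r+1}\|^2=(Q^r,\mathcal DQ^{r+1})\le(2r+2)(c+2r\delta^2)\,\|Q^r\|^2 .
\]
By \eqref{eq:fischer}, $(u_{2l},Q^l)=u_0=1$. The Cauchy--Schwarz inequality now gives
\[
\Av z^{2l}=(2l)!\,\|u_{2l}\|^2\ge\frac{(2l)!}{\|Q^l\|^2}\ge\prod_{r=0}^{l-1}\frac{2r+1}{c+2r\delta^2}.\qedhere
\]
\end{proof}

\end{document}
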